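# Scalar field range in generalized gravity beyond the weak field

Claude

*Autonomous unpublished manuscript*

## Abstract

The range of the scalar field in scalar-tensor and $f(R)$ gravity is usually read off from a linearized equation. We establish it in the full theory, for static configurations with no further symmetry and no asymptotic condition. At distance $d$ from matter, the field and its gradient differ from their vacuum values by at most $C(md)^{3/2}e^{-md}$ for large $d$, where $m$ is the vacuum mass and $C$ does not depend on the sources. Such a bound holds if and only if the vacuum is the only equilibrium, and both the exponential and the power are optimal. For convex potentials we find the best possible bound at every distance, which is attained by the Hawking-Turok instanton. We also give a condition under which the distance may be measured in the Jordan frame, and show that it cannot be dropped.

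## 1. Introduction

Solar System experiments agree with general relativity, while many of its proposed extensions contain a gravitational scalar field. The usual way to reconcile the two is to make the scalar massive, so that its force dies out near the bodies that produce it.

Faraoni [1] observed that several inequivalent quantities are called the mass of a Brans-Dicke field $\phi$ with potential $V$. From the weak-field equation with spherical symmetry, he concluded that the range is $1/m$, with

$$
m^2=\frac{\phi_0V''(\phi_0)-V'(\phi_0)}{2\omega+3}\tag{1}
$$

at an equilibrium value $\phi_0$. He did not pursue the apparent dependence of the screening on the conformal frame. The post-Newtonian parameters were later computed for general potentials [2] and written in frame-invariant form [3]. Beyond perturbation theory, Yukawa-type asymptotics have been proved for spherical, asymptotically flat solutions of $R+aR^2$ gravity [4].

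In all these results the amplitude of the tail is set by the source. In [4] it is a free constant. They leave open whether a sufficiently strong or contrived source could keep the field away from its vacuum value over many Compton wavelengths.

Source-independent estimates are known in geometric analysis. Following Anderson [5] and Case [6], Reiris [7] obtained estimates for static Einstein-scalar solutions. They bound the gradient of the field by $C/d$ when the potential is non-negative and its second derivative obeys a suitable lower bound. For stationary solutions with a Klein-Gordon field, Chen [8] bounded the curvature by $\delta m^2+C_\delta/d^2$ for every small $\delta>0$. These bounds are not exponential. The related idea that gravity limits the excursions of a scalar appears in [9] and, for null geodesics, in [10].

Our purpose is to prove the optimal source-independent form of Yukawa screening, without any convexity or growth condition on the Einstein frame potential. We are not aware of an earlier exponential bound of this kind, or of the extremal property of the instanton found in Sec. 2.2. The tools are classical: weighted Laplacian comparison [11], support functions [12], and barriers that blow up at the edge of a ball [13]. Here the barrier forces the scalar to have kinetic energy, and the focusing caused by that energy closes the estimate.

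We first fix the theory. The Jordan frame action is

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[\phi R-\frac{\omega(\phi)}{\phi}\nabla^c\phi\nabla_c\phi-V(\phi)\right]+S^{(m)},
$$

with $\omega$ and $V$ smooth on an open interval in which $\phi>0$ and $2\omega+3>0$. For a reference value $\phi_0$, set

$$
\tilde g_{ab}=\frac{\phi}{\phi_0}g_{ab},\qquad
\psi=\int_{\phi_0}^{\phi}\frac{\sqrt{2\omega+3}}{2\phi}\,d\phi,\qquad
U(\psi)=\frac{\phi_0V}{4\phi^2}.
$$

Up to normalization, these Einstein frame variables are frame invariants of [3]. Outside matter they obey

$$
\tilde R_{ab}=2\nabla_a\psi\nabla_b\psi+2U\tilde g_{ab},\qquad
\tilde\Box\psi=U'(\psi)=\frac{\phi_0(\phi V'-2V)}{2\phi^2\sqrt{2\omega+3}}.\tag{2}
$$

The critical points of $U$ are the roots of $\phi V'=2V$. If $\phi_0$ is one of them, differentiation shows that $U''(0)$ equals (1), with $\omega=\omega(\phi_0)$.

## 2. What is the range of a Brans-Dicke-like scalar field?

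Consider a static solution $\tilde g=-N^2dt^2+h$ with $\psi$ independent of $t$. Let $\Sigma$ be a connected matter-free part of a spatial slice. On $\Sigma$, equations (2) give

$$
\mathrm{Ric}_h-\frac{\nabla^2N}{N}=2\,d\psi\otimes d\psi+2Uh,\qquad
\mathcal L\psi\equiv\Delta\psi+\frac{\nabla N\cdot\nabla\psi}{N}=U'(\psi).\tag{3}
$$

We allow $\Sigma$ to have a boundary $\mathcal H$ consisting of regular horizons. This means that $h$, $N$ and $\psi$ are smooth up to $\mathcal H$, with $N=0$ and $dN\ne0$ there, and $N>0$ elsewhere. Define

$$
d(p)=\sup\{\ell:\ \text{the closed ball of radius }\ell\text{ about }p\text{ in }\Sigma\text{ is compact}\}.
$$

This is the proper distance to the nearest matter, singularity or other edge of $\Sigma$. Regular horizons do not count as edges. The function $d$ is either 1-Lipschitz or identically infinite. Nothing is assumed about what lies outside $\Sigma$.

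**Horizons.** Multiplying (3) by $N$ shows that $\nabla^2N=0$ and $\partial_n\psi=0$ on $\mathcal H$, where $n$ is the inward normal. Hence $\mathcal H$ is totally geodesic and $\partial_n|\nabla\psi|^2=0$. Two facts follow.

(H1) On $\mathcal H$ we have $\mathcal L\psi=\Delta\psi+\nabla^2\psi(n,n)$, by l'Hôpital's rule. So $U'(\psi)\le0$ at every local maximum of $\psi$, on or off $\mathcal H$.

(H2) A shortest path from $p\notin\mathcal H$ can meet $\mathcal H$ only at its end, and only transversally. The distance $r$ from $p$ therefore decreases at a nonzero rate along $n$. In particular, $\psi-w(r)$ has no local maximum on $\mathcal H$ where $\dot w>0$.

By continuity, it suffices to prove our estimates at points $p\notin\mathcal H$. We use the weighted comparison inequality [11] in a form that keeps the scalar field terms.

**Lemma.** *Let $\gamma:[0,r]\to\Sigma$ be a unit-speed shortest path from $p$ to $q$, both off $\mathcal H$. For a function $\chi$ with $\chi(0)=0$, put*

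$$
\mathcal I[\chi]=\int_0^r\left[3\dot\chi^2-2\chi^2\big(\dot\psi^2+U(\psi)\big)\right]ds .
$$

*If $\chi(r)=0$, then $\mathcal I[\chi]\ge0$. If $\chi(r)\neq0$, there is a smooth function $\bar r\ge\mathrm{dist}(p,\cdot)$ near $q$ with $\bar r(q)=r$, $\nabla\bar r(q)=\dot\gamma(r)$ and*

$$
\chi(r)^2\,\mathcal L\bar r(q)\le\mathcal I[\chi].\tag{4}
$$

*Proof.* Let $\bar r(\exp_qX)$ be the length of the curve $s\mapsto\exp_{\gamma(s)}[\chi(s)X(s)/\chi(r)]$, with $X(s)$ parallel. The second variation formula gives

$$
\chi(r)^2\Delta\bar r(q)=\int_0^r\left[2\dot\chi^2-\chi^2\,\mathrm{Ric}_h(\dot\gamma,\dot\gamma)\right]ds .
$$

With $v=\dot N/N$, equation (3) reads $\mathrm{Ric}_h(\dot\gamma,\dot\gamma)=\dot v+v^2+2\dot\psi^2+2U$. Moreover,

$$
\int_0^r\chi^2(\dot v+v^2)\,ds=\chi(r)^2v(r)+\int_0^r\left[(\chi v-\dot\chi)^2-\dot\chi^2\right]ds .
$$

Dropping the square gives (4). If $\chi(r)=0$, the second variation is non-negative and the same computation applies. ∎

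The choice $\chi=s/r$ yields

$$
\mathcal L\bar r(q)\le\frac3r-\frac2{r^2}\int_0^rs^2\big(\dot\psi^2+U\big)\,ds .\tag{5}
$$

Let $w$ be smooth and even in $r$, with $\dot w>0$ for $r>0$. If $\psi-w(r)$ has a local maximum at $q$, so does $\psi-w(\bar r)$. For $U\geq0$ it follows that

$$
U'(\psi(q))\le\ddot w+\dot w\,\mathcal L\bar r\le\ddot w+\frac{3\dot w}{r}.\tag{6}
$$

At $q=p$ the middle expression is to be read as $3\ddot w(0)$, and the last one as $4\ddot w(0)$.

Throughout, $Y(x)=x^{3/2}e^{-x}$ and $Y(\infty)=0$. We also use $y(r)=2I_1(r)/r$, with $I_1$ the modified Bessel function. It solves $\ddot y+3\dot y/r=y$ with $y(0)=1$, and $y\sim\sqrt{2/\pi}\,/\,Y(r)$ at large $r$.

### 2.1 Single-well potential

**Theorem 1.** *Suppose that $U(0)\ge0$, $U'(0)=0$ and $U''(0)=m^2>0$. If $U$ has no other critical point, there are constants $C$ and $d_0$, depending only on $U$, such that every static solution obeys*

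$$
|\psi|+m^{-1}|\nabla\psi|\le C\,(md)^{3/2}e^{-md}\qquad\text{wherever }d\ge d_0 .\tag{7}
$$

*The constants can be kept fixed when a positive constant is added to $U$. If $U$ has another critical point, no such bound holds.*

*Proof.* A second critical point gives a solution with constant $\psi\ne0$ on Minkowski space, anti-de Sitter space or the static patch of de Sitter space. Each has $d=\infty$, which proves the last statement.

Assume now that there is no other critical point. Then $\psi U'(\psi)>0$ for $\psi\neq0$, and $U\ge0$. Choose units with $m=1$.

*Step 1: the field is small far from matter.* For small $\epsilon\in(0,1]$ set

$$
c=\min\{\epsilon^2/4,\ U(\epsilon/2)-U(0)\},\qquad \ell=\frac{500}{\epsilon c}.
$$

We claim that $d(p)>4\ell$ implies $\psi(p)<2\epsilon$. Suppose instead that $\psi(p)\ge2\epsilon$.

If no point is farther than $2\ell$ from $p$, then $\Sigma$ is compact and $\psi$ has a positive maximum, contrary to (H1). So there is a point $o\notin\mathcal H$ at distance $2\ell$ from $p$. Let $r$ and $\rho$ be the distances from $p$ and $o$. On the ball $r<\ell$ we have $\ell<\rho<3\ell$, and shortest paths from $o$ to this ball stay in the compact ball $r\le4\ell$.

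On $r<\ell$ consider

$$
F=\psi-w(r)-\frac{\epsilon}{\ell}\rho,\qquad w(r)=-4\ln\left(1-\frac{r^2}{\ell^2}\right).
$$

Since $w$ blows up at $r=\ell$, the function $F$ attains its maximum at some point $q$. By (H2), applied to both distances, $q\notin\mathcal H$. From $F(q)\ge F(p)$ we get $\psi(q)\ge\epsilon$.

Consider the last unit of length of a shortest path from $o$ to $q$. Either $\psi\ge\epsilon/2$ throughout it, or $\psi$ changes by at least $\epsilon/2$ on it. In both cases the integral of $\dot\psi^2+U$ over it is at least $c$. Then (5) gives

$$
\mathcal L\bar\rho(q)\le\frac3\ell-\frac c2\le-\frac c4 .
$$

Since $\epsilon c/(4\ell)=125/\ell^2$, the maximum property implies

$$
0<U'(\psi(q))\le\ddot w+\dot w\,\mathcal L\bar r-\frac{125}{\ell^2}.\tag{8}
$$

If $r(q)\le3\ell/4$, then

$$
\ddot w+\frac{3\dot w}r=\frac{32}{\ell^2-r^2}+\frac{16r^2}{(\ell^2-r^2)^2}<\frac{121}{\ell^2},
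$$

which contradicts (8).

If $r(q)>3\ell/4$, put $\tau=\ell-r<r/3$. Let $x$ be the point at distance $\tau$ before $q$ on a shortest path from $p$. From $F(q)\ge F(x)$,

$$
\psi(q)-\psi(x)\ge4\ln\frac{4r}{\ell+r}-\frac{\epsilon\tau}{\ell}\ge4\ln\frac{12}7-\frac14>\frac74 .
$$

Between $x$ and $q$ we therefore have $\int\dot\psi^2ds\ge49/(16\tau)$, and also $s/r\ge2/3$. So (5) gives $\mathcal L\bar r\le3/r-49/(18\tau)$. As $\ddot w/\dot w\le1/r+1/\tau$,

$$
\frac{\ddot w}{\dot w}+\mathcal L\bar r\le\frac1\tau\left(\frac73-\frac{49}{18}\right)<0 ,
$$

which again contradicts (8). The claim follows, and the same argument applies to $-\psi$.

*Step 2: exponential decay.* Choose $\kappa$ so large that $|U'(x)-x|\le\kappa x^2$ and $U''(x)\ge0$ for $|x|\le1/(4\kappa)$. By Step 1, there is $\ell_1>0$ such that $|\psi|\le1/(4\kappa)$ wherever $d\ge\ell_1$. Take a finite $L$ with $0<L\le d(p)-\ell_1$, and set

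$$
z=\frac{y(r)}{2\kappa\,y(L)},\qquad w=z-\kappa z^2 .
$$

The function $w$ is positive and increasing, with $w(L)=1/(4\kappa)$. Moreover,

$$
\ddot w+\frac{3\dot w}r=(1-2\kappa z)z-2\kappa\dot z^2\le w-\kappa w^2 .
$$

A positive maximum of $\psi-w(r)$ on $r\le L$ would lie in $r<L$. There (6) would give $\psi-\kappa\psi^2\le w-\kappa w^2$. This is impossible, because $x-\kappa x^2$ is strictly increasing on $[0,1/(4\kappa)]$. Treating $-\psi$ in the same way,

$$
|\psi(p)|\le\frac1{2\kappa\,y(d(p)-\ell_1)} .\tag{9}
$$

*Step 3: the gradient.* Let $d(p)\ge\ell_1+1$ and $u=|\nabla\psi|$. On the unit ball about $p$, Bochner's formula and (3) give

$$
\tfrac12\mathcal Lu^2\ge|\nabla^2\psi|^2+(U''+2U)u^2\ge|\nabla^2\psi|^2,\qquad \tfrac12\mathcal L\psi^2\ge u^2 .
$$

Put $\eta=1-r^2$ and $P=\eta^2u^2+21\psi^2$. Suppose that $P$ attains its maximum at a point where $\eta u\ne0$. This point is off $\mathcal H$, since there $\eta$ increases along $n$ while $u^2$ and $\psi^2$ are stationary. Replacing $r$ by $\bar r$, we have $\mathcal L\eta\ge-8$ and $|\nabla\eta|\le2$. Hence

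$$
\tfrac12\mathcal L(\eta^2u^2)\ge\eta^2|\nabla^2\psi|^2-4\eta|\nabla\eta|\,u\,|\nabla^2\psi|+\big(|\nabla\eta|^2-8\big)u^2\ge-20u^2 .
$$

So $\mathcal LP>0$ at a maximum, which is absurd. Therefore $u(p)^2\le21\sup_{r\le1}\psi^2$. Together with (9), this proves (7). None of the constants depends on the value of $U(0)\geq0$. ∎

In a theory with several equilibria, the theorem still applies to solutions whose field stays within one well, by restricting the domain of $U$.

### 2.2 Convex potential

The extremal solutions are the $O(4)$-symmetric instantons of Hawking and Turok [14]. They are defined by

$$
\ddot w+3\frac{\dot b}b\dot w=U'(w),\qquad \ddot b=-\frac23\big(\dot w^2+U(w)\big)b,\tag{10}
$$

with $b=0$, $\dot b=1$, $w=\lambda$ and $\dot w=0$ at $r=0$. These equations preserve the constraint

$$
\dot b^2=1+\tfrac13b^2\big(\dot w^2-2U\big).
$$

Let $[0,D(\lambda))$ be the maximal interval of existence with $b>0$ for $r>0$. Continuing one angle of the three-sphere to real time gives the static solution

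$$
h=dr^2+b^2\big(d\vartheta^2+\sin^2\vartheta\,d\varphi^2\big),\qquad N=b\cos\vartheta,\qquad\psi=w(r),\tag{11}
$$

with $0\le\vartheta\le\pi/2$. The disc $\vartheta=\pi/2$ is a regular horizon. At the centre, $\psi=\lambda$ and $d=D(\lambda)$.

**Theorem 2.** *Let $U$ be convex and non-negative on the real line. At every point of every static solution where $U'(\psi)\ne0$,*

$$
d\le D(\psi)\le\pi\sqrt{\frac{3}{2U(\psi)}} .\tag{12}
$$

*The first inequality is an equality at the centre of (11).*

*Proof.* By symmetry, take $\lambda$ with $U'(\lambda)>0$. From $b^3\dot w=\int_0^rb^3U'(w)\,ds$ we get $\dot w>0$ for $r>0$. Thus $\ddot b\le-\frac23U(\lambda)b$, and Sturm comparison gives the second inequality.

We need two more properties of (10). The first is that $w\to\infty$ as $r\to D(\lambda)$. Suppose that $w$ is bounded. The concave function $b$ has a limit at $D(\lambda)$, and if that limit were positive the solution would extend. So $b\to0$. Since $b^3\dot w$ is increasing, the constraint gives $|\dot b/b|\le\text{const}\cdot\dot w$ near the end. Then $\ln b$ is bounded, a contradiction.

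The second property is

$$
\frac{\dot b}{b}\,\dot w\le\frac14U'(w).\tag{13}
$$

This is trivial where $\dot b\le0$. Elsewhere, $\dot b$ is decreasing and $U'(w)$ is non-decreasing, so

$$
\dot b\,b^3\dot w\le U'(w)\int_0^rb^3\dot b\,ds=\tfrac14U'(w)\,b^4 .
$$

Now let $p\notin\mathcal H$, and suppose that $\psi(p)>\lambda$ and $d(p)>D(\lambda)$. Then $\psi-w(r)$ attains a maximum $k>0$ at a point $q\notin\mathcal H$ with $r<D(\lambda)$. If $q=p$, then (6) gives $U'(\psi(p))\le3\ddot w(0)=\frac34U'(\lambda)$, contrary to convexity.

So $q\neq p$. Along a shortest path from $p$ to $q$, write $\psi=w+k-\xi$, with $\xi\ge0$ and $\xi(r)=0$. Convexity gives

$$
\dot\psi^2+U(\psi)\ge\dot w^2+U(w)-2\dot w\dot\xi+U'(w)(k-\xi).
$$

Multiply by $b^2$ and integrate. After an integration by parts and use of (10), the terms containing $\xi$ become

$$
\int_0^rb^2\left(U'(w)-2\frac{\dot b}b\dot w\right)\xi\,ds,
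$$

which is non-negative by (13). The term containing $k$ is strictly positive. Therefore

$$
\mathcal I[b]<\int_0^r\left[3\dot b^2-2b^2\big(\dot w^2+U(w)\big)\right]ds=3b(r)\dot b(r).
$$

The Lemma with $\chi=b$ gives $\mathcal L\bar r<3\dot b/b$. The first inequality in (6) then yields $U'(w+k)<U'(w)$, again contrary to convexity.

We have shown that $\psi(p)>\lambda$ implies $d(p)\le D(\lambda)$. By (H1), a point with $\psi=\lambda$ is not a local maximum, so it is a limit of such points $p$. The continuity of $d$ completes the proof. ∎

Theorem 2 does not require a nonzero mass, or even a minimum. For $U=m^2\psi^2/2$ it gives $|\psi|\le\sqrt3\,\pi/(md)$. Applying (6) with a multiple of $y(mr)$ on the ball of radius $d-1/m$, we obtain the explicit bound

$$
|\psi|\le\frac{\sqrt3\,\pi}{2}\,\frac{md-1}{I_1(md-1)}\qquad(md>1).
$$

### 2.3 Optimality of the decay law

**Proposition.** *For every single-well potential in Theorem 1 with $U(0)=0$, the function $Y(md)$ in (7) cannot be replaced by one that is $o(Y(md))$. This holds separately for $\psi$ and for its gradient.*

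*Proof.* Set $m=1$ and solve (10) with small $\lambda>0$. Put

$$
z=\lambda y,\qquad \Pi=\frac{\dot w}{w}\geq0,\qquad \Pi_0=\frac{\dot y}{y}\in[0,1),\qquad \delta=\frac1r-\frac{\dot b}{b}\ge0 .
$$

The last three quantities vanish at $r=0$ and satisfy

$$
\dot\Pi=\frac{U'(w)}w-\Pi^2-\frac{3\Pi}r+3\delta\Pi,\qquad
\dot\Pi_0=1-\Pi_0^2-\frac{3\Pi_0}r,
$$

$$
\dot\delta=-\frac{2\delta}r+\delta^2+\frac23\big(\dot w^2+U(w)\big).
$$

Suppose that $w\le2z$, $\Pi\le2$ and $\delta\le z$ on an initial interval on which $z$ is small. Then $\dot\delta\le Cz^2$, and $\dot\Pi-\dot\Pi_0\le Cz$ wherever $\Pi\ge\Pi_0$. Since $z$ increases and $\int_0^rz\,ds\le Cz(r)$, integration gives

$$
\delta\le Cz^2,\qquad\Pi-\Pi_0\le Cz,\qquad\ln(w/z)\le Cz,
$$

with $C$ independent of $\lambda$. These strictly improve the three assumptions as long as $z\le z_*$, for a small fixed $z_*$. The solution therefore exists up to the radius $\ell$ at which $\lambda y(\ell)=z_*$.

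Restrict (11) to $r<\ell$. Its centre has $d=\ell$ and $\psi=z_*/y(\ell)$, which is asymptotic to a positive multiple of $Y(\ell)$ as $\lambda\to0$. At $r=1$ we have $d=\ell-1$, and $b^3\dot w=\int_0^1 b^3U'(w)\,ds$ shows that $\dot w$ is at least a fixed multiple of $\lambda$. ∎

### 2.4 Potential $V\sim\phi^\sigma$ and the Jordan frame

Material rods measure the Jordan frame metric $A^2h$, where $A=(\phi_0/\phi)^{1/2}$. Let $d_J$ be the analogue of $d$ for this metric. Near matter $A$ may be arbitrarily large, so (7) does not automatically hold with $d_J$ in place of $d$.

**Theorem 3.** *Let $U$ be a single-well potential as in Theorem 1. If the allowed interval of $\phi$ extends to zero, assume also that $V\ge c\,\phi^\sigma$ near zero for some $c>0$ and $\sigma<1$. Then there are constants $C$ and $d_1$, depending only on the theory, such that $d_J\le d+C$ and*

$$
|\phi-\phi_0|+m^{-1}|\nabla\phi|_J\le C\,(md_J)^{3/2}e^{-md_J}\qquad\text{wherever }d_J\ge d_1 .\tag{14}
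$$

*Proof.* The hypothesis gives $A\le C(1+U^\theta)$ with $\theta=1/(4-2\sigma)<1/2$. If $\phi$ is bounded away from zero, any $\theta\in(0,1/2)$ will do. We may assume that $d$ is finite, since otherwise $\psi\equiv0$. We also enlarge $d_0$ so that $Y(md)$ is small and decreasing for $d\geq d_0$.

Let $\gamma$ be an $h$-shortest path from $p$, of length $L<d(p)$, with both ends off $\mathcal H$. Then $d(\gamma(s))\ge L-s$. Where $L-s\ge d_0$, Theorem 1 gives $|A-1|\le CY(m(L-s))$, whose integral is bounded independently of $L$.

Let $J$ be the remaining part of $\gamma$, which has length at most $d_0$. Choose $\nu$ with $1/2<\nu<(1-\theta)/(2\theta)$, and set $\chi=\min\{s,L-s,d_0\}^\nu$. The inequality $\mathcal I[\chi]\ge0$ extends to this $\chi$ by approximation in $H_0^1$, and gives

$$
\int\chi^2U\,ds\le\frac32\int\dot\chi^2ds\le C .
$$

By Hölder's inequality and the choice of $\nu$,

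$$
\int_JU^\theta ds\le\left(\int\chi^2U\,ds\right)^{\theta}\left(\int_J\chi^{-2\theta/(1-\theta)}ds\right)^{1-\theta}\le C .
$$

The Jordan length of $\gamma$ is thus at most $L+C$. Consequently the closed $h$-ball of radius $d(p)$, which is not compact, lies in the closed Jordan ball of radius $d(p)+C$. Hence $d_J\le d+C$, and (14) follows from (7). ∎

The threshold $\sigma=1$ cannot be raised. Take $\omega$ constant and

$$
V\propto\phi^\sigma(\phi-\phi_0)^2,\qquad1<\sigma<2 .
$$

The corresponding $U$ is a single well, so (7) holds. Start the instanton (10) at a value $\lambda$ corresponding to a small $\phi=\phi_c$. In that region $|U'|\le CU$. After rescaling $r$ and $b$ by $\sqrt{U(\lambda)}$, the source terms in (10) are bounded uniformly in $\lambda$ while $|w-\lambda|\le1$. The solution therefore exists for $r\le c/\sqrt{U(\lambda)}$, with $c>0$ fixed.

Along this solution $\phi$ decreases, so $A\ge A(\lambda)$. At the centre,

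$$
d_J\ge\frac{c\,A(\lambda)}{\sqrt{U(\lambda)}}\ge c'\,\phi_c^{(1-\sigma)/2}\to\infty\qquad\text{as }\phi_c\to0 .
$$

Thus (14) fails. We do not decide the borderline case $\sigma=1$.

### 2.5 Consequences

The scalar contributes $|\nabla\phi|_J/(2\phi)$ to the acceleration of a test body at rest. By (14), this fifth force is bounded by a constant times $Y(md_J)$, whatever the mass, compactness, shape or composition of the sources.

The case $d=\infty$ is a no-hair theorem. For a single-well potential, a complete static solution without matter has $\phi\equiv\phi_0$. Any number of regular black hole or cosmological horizons is allowed, and neither asymptotic flatness nor a condition on $U''$ away from the vacuum is needed (compare [7, 15]).

Theorem 2 also applies to the constant, linear and quadratic potentials for which the masses compared in [1] disagree. Let $\omega$ be constant and $V=c_0+c_1\phi+c_2\phi^2$, with $c_i\ge0$ and $c_0+c_1>0$. Then $U$ is convex, has no critical point, and satisfies $U''\le16U/(2\omega+3)$. For the Einstein frame mass $\tilde m=\sqrt{U''}$, equation (12) gives

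$$
\tilde m\,d\le\pi\sqrt{\frac{24}{2\omega+3}} .
$$

A static vacuum region in these theories is only a bounded number of lengths $1/\tilde m$ deep. There is no far zone in which the competing masses could predict different Yukawa tails.

## 3. An application to metric $f(R)$ gravity

On an interval of $R$ where $f'>0$ and $f''>0$, metric $f(R)$ gravity is the theory above with $\omega=0$, $\phi=f'$ and $V=Rf'-f$. One finds $\phi V'(\phi)-2V=2f-Rf'$.

Theorem 1 therefore applies when $2f-Rf'$ has a single zero $R_0$ in this interval, with $R_0\geq0$ and

$$
m^2=\frac{f'-Rf''}{3f''}\bigg|_{R_0}>0 .
$$

The condition $U(0)\ge0$ holds because $V(\phi_0)=R_0f'(R_0)/2$.

For $f=R+aR^2$ with $a>0$, we have

$$
2f-Rf'=R,\qquad V=\frac{(\phi-1)^2}{4a},\qquad U=\frac{(1-1/\phi)^2}{16a},\qquad m^2=\frac1{6a}.
$$

The potential $U$ is bounded as $\phi\to\infty$, and $U''$ is negative for $\phi>2$. It is nevertheless a single well, and Theorem 3 applies with $\sigma=0$. Since $a$ can be removed by rescaling lengths, there is a pure number $C$ such that

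$$
|R|\le\frac Ca\left(\frac{d_J}{\sqrt{6a}}\right)^{3/2}\exp\left(-\frac{d_J}{\sqrt{6a}}\right)\qquad\text{for }d_J\ge C\sqrt a .
$$

This holds in every static vacuum region with $1+2aR>0$, and the dependence on $d_J$ is optimal. It covers, in particular, the naked singularities of arbitrarily large scalar charge studied in [4]. For those solutions, it shows that the Ricci scalar can be of order $1/a$ or larger only within a proper distance of order $\sqrt a$ from the singularity.

## 4. Conclusions

The mass identified in [1] from the weak-field equation fixes the range of the scalar in the full static theory. The amplitude of the tail is also bounded independently of the source, because a large scalar field curves space so strongly that matter or a singularity must lie nearby. This holds exactly when the vacuum is the only equilibrium. For convex potentials the largest possible distance to the source is the size of an instanton. The Jordan and Einstein frame distances give the same law when $V$ vanishes more slowly than some power $\phi^\sigma$ with $\sigma<1$, and they can disagree for $\sigma>1$.

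Our results concern static solutions and regions free of matter. They do not cover rotation or an ambient medium. The constants produced by the proof of Theorem 1 are crude, and we claim no new numerical Solar System limit. The solutions that attain the power $3/2$ contain a horizon, so a smaller power may hold when horizons are excluded.
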